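\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{predl}{Proposition}[section]
\newtheorem{rem}{Remark}
\newcommand{\e}{{\bf e}}
\newcommand{\vth}{\vartheta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\h}{\mathfrak h}
\newcommand{\Prf}{\noindent\underline{\emph{Proof:}}\ }

\begin{document}

\begin{center}
{\LARGE Noncommutative Fay identity and integrability}\\[3mm]
{\LARGE of the quantum double elliptic model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The double elliptic Hamiltonians of Koroteev and Shakirov are ratios of
difference operators of infinite order, elliptic in both coordinates and
momenta. Their commutativity was conjectured in 2019. We prove it for any
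number of particles and all values of the parameters. The proof also covers
similar operators attached to simply laced root systems. We regard the operators as noncommutative theta functions of two
arguments. Commutativity is then an operator analogue of the Fay identity. It
follows from quasi-periodicity, parity and an exchange of the arguments. As an
application we obtain joint eigenfunctions in the form of formal series.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

This paper proves an identity for difference operators which extends the Fay
identity for elliptic functions. The identity means that the quantum double
elliptic (Dell) many-body model is integrable.

Put $\e(u)=\exp(2\pi\imath u)$ and $p=\e(\tau)$, ${\rm Im}\,\tau>0$. The odd
theta function and the Kronecker function are
\begin{equation}\label{theta}
\vth(u)={\rm const}\cdot\e(u/2)\prod_{j\ge0}\big(1-p^j\e(-u)\big)
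\big(1-p^{j+1}\e(u)\big)\,,\qquad
\phi(z,u)=\frac{\vth'(0)\vth(z+u)}{\vth(z)\vth(u)}\,.
\end{equation}
Levin, Olshanetsky and Zotov \cite{LOZ}, developing \cite{Pol}, showed that the
Baxter-Belavin $R$-matrix behaves like $\phi$. It has the same short list of
properties (quasi-periodicity, parity, residues), and it is a section of a
bundle over a product of two elliptic curves. It is given by a double series,
and its two arguments can be exchanged. With the help of this exchange they
derived Fay identities whose terms do not commute. We study
another noncommutative function of two elliptic arguments, with similar
properties. The $R$-matrix itself appears only in Remark \ref{rmat}.

\medskip
{\bf The Dell model.} Models elliptic in both coordinates and momenta were
proposed in \cite{BMMM,FGNR}. They complete the Calogero-Ruijsenaars family and
are related to six-dimensional gauge theories \cite{BH}. Koroteev and Shakirov
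\cite{KS} suggested explicit quantum Hamiltonians. Let $T^nf(x)=f(x+\hbar n)$,
$x_{ij}=x_i-x_j$, and
\begin{equation}\label{KS}
\hat O(\lambda)=\sum_{n\in\mathbb Z^N}\om^{\sum_i(n_i^2-n_i)/2}
(-\lambda)^{\sum_in_i}\prod_{i<j}
\frac{\vth(x_{ij}+\eta(n_i-n_j))}{\vth(x_{ij})}\;T^n
=\sum_{k\in\mathbb Z}\lambda^k\,\hat O^{(k)}\,.
\end{equation}
Each $\hat O^{(k)}$ is a formal series in the second nome $\om$. Its
coefficients are finite difference operators, and $\hat O^{(0)}=1+O(\om)$. The
conjecture of \cite{KS} is\footnote{In \cite{KS} the multiplicative theta
function is used. This multiplies the shifts $T_i$ by constants, which is an
automorphism of the algebra of difference operators. A common left factor of
the $\hat O^{(k)}$ cancels in $\hat H^{(k)}$.}
\begin{equation}\label{conj}
[\hat H^{(k)},\hat H^{(l)}]=0\,,\qquad
\hat H^{(k)}=\big(\hat O^{(0)}\big)^{-1}\hat O^{(k)}\,.
\end{equation}
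At $\om=0$ the operators $\hat H^{(1)},\dots,\hat H^{(N)}$ are, up to signs,
the elliptic Ruijsenaars operators \cite{Ru}. In particular they are
algebraically independent.

The conjecture was supported in \cite{KS} by computer calculations. A
determinant formula for (\ref{KS}) and a classical Manakov triple were found in
\cite{GZ}. Eigenfunctions in the limit $p=0$ were studied in \cite{MMZ}; see
\cite{MM} for a review. We know of no proof of (\ref{conj}) for $N\ge3$ with
both nomes present.

\medskip
{\bf Root systems.} Let $\Phi$ be an irreducible simply laced root system of
rank $\ell\ge2$, with $\al\cdot\al=2$ for all roots. Denote by $N$ its Coxeter
number, by $W$ its Weyl group, and by $\rho$ the half-sum of positive roots.
Let $Q\subset P$ be the root and weight lattices, and $\h=Q\otimes\mathbb C$.
For $\mu\in P/Q$ and $x\in\h$ put
\begin{equation}\label{Omu}
\hat O_\mu=\sum_{n\in\mu+Q}\om^{n^2/2}\,\Delta(x+\eta n)\,T^n\,,\qquad
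\Delta(x)=\prod_{\al>0}\vth(\al\cdot x)\,,\qquad
\hat H_\mu=\hat O_0^{-1}\hat O_\mu\,.
\end{equation}

\medskip
{\bf The main result} is the following.

\medskip\noindent
{\bf Theorem.} {\em For all $\tau$ in the upper half-plane, all
$\eta,\hbar\in\mathbb C$ and all $\mu,\nu\in P/Q$,
\begin{equation}\label{main}
\hat O_\mu\,\hat O_0^{-1}\,\hat O_\nu=\hat O_\nu\,\hat O_0^{-1}\,\hat O_\mu\,,
\qquad\hbox{that is,}\qquad [\hat H_\mu,\hat H_\nu]=0\,,
\end{equation}
as formal series in $\om$. In particular, the Koroteev-Shakirov conjecture
(\ref{conj}) holds for every $N$.}

\medskip
The second statement is the case $\Phi=A_{N-1}$. Indeed, project
$n\in\mathbb Z^N$ with $\sum n_i=k$ to the hyperplane of zero sum, and let
$\mu$ be the class of the projection. Then $\hat H^{(k)}$ is a constant
multiple of $\hat H_\mu$ times a shift of the center of mass, and this shift
commutes with all our operators. For $N\le2$ there is at most one
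$\hat H_\mu\ne1$, so there is nothing to prove. For $D_\ell$ and $E_6$ we get
three and two commuting operators. They deform the minuscule operators of
\cite{KH}, but are too few to form a complete system. Below we assume
$P\ne Q$.

\medskip
{\bf The properties} behind (\ref{main}) are those of the symbols. For
$\om=\e(\sigma)$, ${\rm Im}\,\sigma>0$, and real $\eta$ define
\begin{equation}\label{symb}
O_\mu(x,y)=\sum_{n\in\mu+Q}\e\big(\tfrac12\sigma n^2+n\cdot y\big)\,
\Delta(x+\eta n)\,,\qquad x,y\in\h\,.
\end{equation}
\begin{itemize}
\item {\em Parity:}
\begin{equation}\label{par}
O_\mu(wx,wy)=\det(w)\,O_\mu(x,y)\,,\qquad w\in W\,.
\end{equation}
\item {\em Quasi-periodicity:} for $\be\in Q$,
\begin{equation}\label{qp}
\begin{aligned}
O_\mu(x+\be,y)&=O_\mu(x,y+\be)=O_\mu(x,y)\,,\\
O_\mu(x+\tau\be,y+N\eta\be)&=
\e\big(-\tfrac12N\tau\be^2-N\be\cdot x\big)\,O_\mu(x,y)\,,\\
O_\mu(x+\eta\be,y+\sigma\be)&=
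\e\big(-\tfrac12\sigma\be^2-\be\cdot y\big)\,O_\mu(x,y)\,.
\end{aligned}
\end{equation}
\item {\em Exchange of the arguments.} The sum (\ref{symb}) is a series in $y$
with theta functions of $x$ as coefficients. It is also a series in $x$ with
theta functions of $y$ as coefficients; see (\ref{dual}).
\item {\em Geometric interpretation.} All $O_\mu$ are sections of one line
bundle $\mathcal L$ over $A\otimes Q$, where $A$ is an abelian surface. For
$\eta=0$ this surface is a product of two elliptic curves.
\item {\em Fay identity.} The lowest term of (\ref{main}) in the second
expansion is the scalar Fay identity (Remark \ref{fay}).
\end{itemize}

The proof goes as follows. By (\ref{par}) the sections $O_\mu$ have forced
zeros, and a count shows that these exhaust a certain intersection number.
Hence every function with the same periods and singularities as a polynomial in
the $O_\mu/O_0$ Poisson commutes with these ratios. The first nonzero
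coefficient in $\hbar$ of $[\hat H_\mu,\hat H_\nu]$ would be such a function.
After the exchange of the arguments one sees that it must vanish.

Several ingredients have known sources. In type $A$ the classical system is a
Lagrangian fibration of a generalized Kummer variety \cite{Mu,De,Gu}, and we do
not claim classical commutativity as a new geometric fact. Our count is an
elementary form of the vanishing of Beauville's quadratic form \cite{Be}. It is
combined with a positivity argument of Matsushita \cite{Ma}. The local step in
Proposition \ref{lead} is related to the quantization of Hilbert schemes
\cite{KR}. Leading terms of commutators were studied as obstructions to
quantization in \cite{GS}. Commuting ratios of minors of an $(N+1)\times N$
matrix were constructed in \cite{ER} (see also \cite{CFC}); we do not use that
construction. The new statement is the exact quantum identity (\ref{main}).

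\section{Double series and the abelian variety}

Until the end of Proposition \ref{starcomm}, $\eta$ is real and
$\eps=\hbar/2\pi\imath$ is a formal variable.

\medskip
{\bf Symbols.} In orthonormal coordinates on $\h$ define
\begin{equation}\label{star}
f\star g=\sum_{J}\frac{\eps^{|J|}}{J!}\,\p_y^Jf\;\p_x^Jg\,,\qquad
\{f,g\}=\p_yf\cdot\p_xg-\p_yg\cdot\p_xf\,,
\end{equation}
where $J$ runs over multi-indices. This product is the composition rule for
operators $f(x,\eps\p_x)$ with the derivatives on the right. It is associative,
and it is invariant under $W$ and under translations. The symbol of $T^n$ is
$\e(n\cdot y)$. Put
\begin{equation}\label{H}
H_\mu=O_0^{\star-1}\star O_\mu=h_\mu+O(\eps)\,,\qquad h_\mu=O_\mu/O_0\,.
\end{equation}
Every coefficient in $\eps$ of a $\star$-polynomial in the $H_\mu$ is a
polynomial in $1/O_0$, the $O_\mu$ and their derivatives.

\medskip
{\bf The second expansion.} Let $\al_1,\dots,\al_\ell$ be the simple roots and
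$\al_{\max}$ the highest root. Put $z_i=\e(-\al_i\cdot x)$ and
$z_0=p\,\e(\al_{\max}\cdot x)$. For $b\in\mathbb Z_{\ge0}^{\ell+1}$ we have
$$
z^b=p^{b_0}\,\e(\bar b\cdot x)\,,\qquad
\bar b=b_0\al_{\max}-\sum_{i\ge1}b_i\al_i\in Q\,.
$$
The monomials with $\bar b=0$ are the powers of $p$. For $\al>0$ and $j\ge0$,
both $p^j\e(-\al\cdot x)$ and $p^{j+1}\e(\al\cdot x)$ are nonconstant monomials
in $z$. So (\ref{theta}) gives
$\Delta(x)={\rm const}\cdot\e(\rho\cdot x)\sum_bF_bz^b$ with $F_0=1$. The sum
converges in the unit polydisc.

\begin{predl}\label{props}
The functions $O_\mu$ are entire and linearly independent. They satisfy
(\ref{par}) and (\ref{qp}). Moreover,
$O_\mu={\rm const}\cdot\e(\rho\cdot x)\,\tilde O_\mu$, where the constant
depends only on $\tau$ and
\begin{equation}\label{dual}
\tilde O_\mu=\sum_bF_b\,z^b\,\chi_\mu\big(y+\eta(\rho+\bar b)\big)\,,\qquad
\chi_\mu(y)=\sum_{n\in\mu+Q}\e\big(\tfrac12\sigma n^2+n\cdot y\big)\,.
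\end{equation}
\end{predl}
\Prf Since $\eta$ is real, $\Delta(x+\eta n)$ is bounded in $n$, locally
uniformly in $x$. This gives convergence. The Fourier series in $y$ of
different $O_\mu$ have disjoint supports, so the $O_\mu$ are independent.
Parity holds because $\Delta$ is skew-symmetric and $\mu+Q$ is $W$-stable.

From $\sum_{\al>0}(\al\cdot x)(\al\cdot x')=N\,x\cdot x'$ and
$\rho\cdot\be\in\mathbb Z$ we get
$$
\Delta(x+\be)=\Delta(x)\,,\qquad
\Delta(x+\tau\be)=\e\big(-\tfrac12N\tau\be^2-N\be\cdot x\big)\Delta(x)\,.
$$
This proves the first two lines of (\ref{qp}). In the second line the extra
factor $\e(-N\eta\,\be\cdot n)$ is cancelled by the shift of $y$. The third
line is the substitution $n\to n-\be$. Finally, insert the expansion of
$\Delta$ into (\ref{symb}). The double series converges absolutely, and
summing over $n$ first gives (\ref{dual}). $\blacksquare$

\medskip
{\bf The abelian variety.} Let $\Gamma\subset\mathbb C^2$ be the lattice with
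generators
$$
\ga_1=(1,0)\,,\quad\ga_2=(0,1)\,,\quad\ga_3=(\tau,N\eta)\,,\quad
\ga_4=(\eta,\sigma)\,.
$$
Put $A=\mathbb C^2/\Gamma$ and
$X=(\h\times\h)/(\Gamma\otimes Q)=A\otimes Q$. The multipliers in (\ref{qp})
define a line bundle $\mathcal L$ on $X$. We identify sections of its powers
with theta functions on $\h\times\h$. The parameters are called {\em generic}
if
$$
1\,,\ \ \tau\,,\ \ \eta\,,\ \ \sigma\,,\ \ \tau\sigma-N\eta^2
$$
are linearly independent over $\mathbb Q$. Generic parameters are dense.

\begin{predl}\label{coprime}
The Chern class $c$ of $\mathcal L$, as an alternating form on
$\Gamma\otimes Q$, is the tensor product of the scalar product on $Q$ and a
primitive positive $(1,1)$-form $\kappa$ on $A$ with $\int_A\kappa^2=2N$. For
generic parameters and $\mu\ne0$, the divisors of $O_0$ and $O_\mu$ have no
common component.
\end{predl}
\Prf For multipliers $\e(a_\ga+{\rm const})$ with linear $a_\ga$, the Chern
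class is, up to an overall sign, the form $a_\ga(\ga')-a_{\ga'}(\ga)$
\cite[Ch.~2]{BL}. So $c$ is a tensor product as stated, with
$\kappa(\ga_1,\ga_3)=\pm N$ and $\kappa(\ga_2,\ga_4)=\pm1$. The values on the
other pairs of generators vanish; in particular
$\kappa(\ga_3,\ga_4)=\pm(N\eta-N\eta)=0$. Thus $\kappa$ is primitive and
nondegenerate. It is semipositive because $\mathcal L$ has sections. Hence it
is positive, and $\int_A\kappa^2=2N$.

The N\'eron-Severi group of $A$ consists of the integral classes orthogonal to
the holomorphic 2-form. Its rank is therefore the number of independent
rational relations among the six periods of that form. Up to signs these are
$1,N\eta,\sigma,\tau,\eta,\tau\sigma-N\eta^2$. So for generic parameters the
group is $\mathbb Z\kappa$.

Let $F$ be the greatest common part of the two divisors. It is $W$-invariant.
Since $W$ acts irreducibly on $\h$, the class of $F$ is the tensor product of
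the scalar product and a $(1,1)$-form on $A$. This form is integral, because
some pair of roots has scalar product $1$. So $F$ has class $jc$ with
$j\in\mathbb Z$. Both $F$ and ${\rm div}\,O_0-F$ are effective, hence $j=0$ or
$j=1$. An effective divisor of class zero is empty. If $j=1$, then $O_0$ and
$O_\mu$ have the same divisor and are proportional, which is false. So $F=0$.
$\blacksquare$

\section{Derivation of identities}

For $\al>0$ let $D_\al\subset X$ be the image of the subspace
$\al\cdot x=\al\cdot y=0$. It is the subtorus $A\otimes(Q\cap\al^\perp)$, of
codimension two. By (\ref{par}) all $O_\mu$ vanish on it. The next statement
replaces the usual count of zeros of a theta function on a curve.

\begin{predl}\label{count}
Let $S_1,S_2$ be nonzero sections of $\mathcal L^{m_1},\mathcal L^{m_2}$ whose
divisors have no common component. Suppose that $S_j$ has multiplicity at least
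$r_j$ along every $D_\al$. Then $r_1r_2\le m_1m_2$. If $r_1r_2=m_1m_2$, then
$\{S_1,S_2\}=0$ at every common zero of $S_1$ and $S_2$ outside the $D_\al$.
\end{predl}
\Prf In orthonormal coordinates put $\Omega_a=dx_a\wedge dy_a$,
$a=1,\dots,\ell$, and
$$
\Omega=\sum_a\Omega_a\,,\qquad
\Xi=\frac{\Omega^{\ell-1}\wedge\bar\Omega^{\ell-1}}{((\ell-1)!)^2}
=\sum_{a,a'}\ \prod_{i\ne a}\Omega_i\prod_{i\ne a'}\bar\Omega_i\,.
$$
A subvariety $Y$ of codimension two has even dimension $2\ell-2$. Hence
$\int_Y\Xi\ge0$, with equality only if $\Omega^{\ell-1}$ vanishes on the smooth
part of $Y$.

Let $v>0$ be the integral of $dx\wedge dy\wedge d\bar x\wedge d\bar y$ over
$A$, and let $d$ be the Gram determinant of $Q$. For a lattice $\Lambda$ of
rank $r$ with Gram determinant $d'$, the volume of $A\otimes\Lambda$ is
$v^rd'^2$.

By Proposition \ref{coprime}, $c=\sum_a\kappa_a$, where $\kappa_a$ is a copy of
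$\kappa$ in the variables $x_a,y_a$. Since
$\kappa_a\wedge\Omega_a=\kappa_a\wedge\bar\Omega_a=0$, only the terms of $\Xi$
with $a=a'$ contribute to $c^2\wedge\Xi$. Therefore
\begin{equation}\label{c2}
\int_Xc^2\wedge\Xi=\ell\cdot2N\cdot v^{\ell-1}d^2\,.
\end{equation}
As $\ell\ge2$, we have $\al\cdot Q=\mathbb Z$. So the Gram determinant of
$Q\cap\al^\perp$ is $2d$. There are $\ell N/2$ positive roots, and
\begin{equation}\label{diag}
\sum_{\al>0}\int_{D_\al}\Xi=\frac{\ell N}2\cdot v^{\ell-1}(2d)^2\,.
\end{equation}
The numbers (\ref{c2}) and (\ref{diag}) are equal.

The intersection of the two divisors is an effective cycle of class
$m_1m_2c^2$. Each $D_\al$ enters it with multiplicity at least $r_1r_2$
\cite[\S12.4]{Fu}. Integrating $\Xi$ over this cycle, we get
$r_1r_2\le m_1m_2$. In the case of equality, $\int_Y\Xi=0$ for every other
component $Y$.

Now take a common zero outside the $D_\al$. If $dS_1\wedge dS_2=0$ there, the
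bracket is zero. Otherwise it is a smooth point of such a component $Y$, and
$\Omega^{\ell-1}\wedge dS_1\wedge dS_2=0$ at this point. The left side equals
$\pm\ell^{-1}\{S_1,S_2\}\,\Omega^\ell$. $\blacksquare$

\medskip
In the rest of this section the parameters are generic. The group $W$ permutes
the $D_\al$ transitively. So Proposition \ref{count}, applied to $O_0$ and
$O_\mu$, shows that {\em $O_0$ has multiplicity exactly one along each
$D_\al$}.

Let $\mathcal F$ be the set of functions $S/O_0^m$ on $X$, where $m\ge1$ and
$S$ is a section of $\mathcal L^m$ of multiplicity at least $m$ along every
$D_\al$.

\begin{predl}\label{poisson}
If $f\in\mathcal F$, then $\{h_\mu,f\}=0$ for all $\mu$.
\end{predl}
\Prf Let $f=S/O_0^m$ and suppose that $\{h_\mu,f\}\not\equiv0$. Then $\mu\ne0$.
For constants $u_1,u_2$ consider
$$
S_1=O_\mu-u_1O_0\,,\qquad S_2=S-u_2O_0^m\,.
$$
By Proposition \ref{coprime}, a common component of their divisors is not
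contained in $O_0=0$. Both $h_\mu$ and $f$ are constant on it, so it lies in
the closure of the locus $dh_\mu\wedge df=0$. This closure is a proper
subvariety of $X$ and contains finitely many hypersurfaces. Hence a common
component exists for only finitely many pairs $(u_1,u_2)$.

On the open set where $O_0\ne0$ and $\{h_\mu,f\}\ne0$, the map $(h_\mu,f)$ is a
submersion. Choose a point of this set whose image $(u_1,u_2)$ is not one of
those pairs. It is a common zero of $S_1$ and $S_2$ outside the $D_\al$, and
there
$$
\{S_1,S_2\}=O_0^{m+1}\{h_\mu,f\}\ne0\,.
$$
This contradicts Proposition \ref{count}. $\blacksquare$

\begin{predl}\label{lead}
Let $C=\eps^rf+O(\eps^{r+1})$ be a $\star$-polynomial in the $H_\mu$ with
constant coefficients. Then $f\in\mathcal F$.
\end{predl}
\Prf The function $S=fO_0^m$ is entire for large $m$. We check its periods and
its multiplicities.

{\em Periods.} Under a translation from $\Gamma\otimes Q$ all $O_\mu$ are
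multiplied by the same factor ${\rm const}\cdot\e(a\cdot x+a'\cdot y)$. By
(\ref{star}),
$$
\e(a\cdot x+a'\cdot y)\,O_\mu=\e(a\cdot x)\star O_\mu\star\e(a'\cdot y)\,.
$$
So the translation takes $H_\mu$ to
$\e(-a'\cdot y)\star H_\mu\star\e(a'\cdot y)$, and it acts on $C$ by the same
conjugation. Conjugation does not change the leading coefficient. Hence $f$ is
periodic and $S$ is a section of $\mathcal L^m$.

{\em Multiplicities.} Fix $\al>0$ and put $\xi=\al\cdot x$. Choose
$x^0,y^0\in\al^\perp$ and $t\in\mathbb C$, and let
$$
G(x)=y^0\cdot x+\tfrac14\,t\,\xi^2\,,\qquad
\nabla G(x)=y^0+\tfrac12\,t\,\xi\,\al\,.
$$
The function $G$ is invariant under the reflection $s_\al$. On the graph
$y=\nabla G(x)$ we have $\al\cdot y=t\xi$.

A symbol $g$, holomorphic near the graph, acts on formal series $a(x)$ in
$\eps$ with holomorphic coefficients:
\begin{equation}\label{wkb}
g\bullet a=\sum_J\frac{\eps^{|J|}}{J!}\,(\p_y^Jg)(x,\nabla G(x))\;
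\p_u^J\Big[a(x+u)\exp\frac{t\,(\al\cdot u)^2}{4\eps}\Big]_{u=0}\,.
\end{equation}
The term with index $J$ is divisible by $\eps^{\lceil|J|/2\rceil}$. So
(\ref{wkb}) is a power series in $\eps$, and
$g\bullet a=g(x,\nabla G)\,a+O(\eps)$. If $g$ is polynomial in $y$, then
(\ref{wkb}) equals $e^{-G/\eps}\,g(x,\eps\p_x)\,(e^{G/\eps}a)$. Therefore
$(g\star g')\bullet a=g\bullet(g'\bullet a)$ for such symbols. This rule holds
for all symbols, since each order in $\eps$ involves finitely many
derivatives. The action is compatible with $s_\al$.

Since $O_0$ has multiplicity one along $D_\al$, for general $x^0,y^0,t$ the
function $O_0(x,\nabla G(x))/\xi$ is holomorphic and has no zeros in a small
ball $U$ centered at $x^0$. Let $\mathcal O^\pm$ be the spaces of
$s_\al$-even and $s_\al$-odd holomorphic functions on $U$. Then
$\mathcal O^-=\xi\,\mathcal O^+$. By (\ref{par}), every $O_\mu$ maps
$\mathcal O^+[[\eps]]$ to $\mathcal O^-[[\eps]]$. The map defined by $O_0$ is
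bijective, because its leading term is multiplication by $\xi$ times an even
unit.

On $U\setminus\{\xi=0\}$ the symbols $H_\mu$ act as well, and
$O_0\bullet(H_\mu\bullet a)=O_\mu\bullet a$. The action of $O_0$ there is
injective. It follows that $H_\mu$ preserves $\mathcal O^+[[\eps]]$, and so
does $C$. In particular
$$
C\bullet1=\eps^rf(x,\nabla G(x))+O(\eps^{r+1})
$$
is holomorphic in $U$. Thus $S(x,\nabla G(x))$ is divisible by $\xi^m$. For
general $x^0,y^0,t$, its order in $\xi$ is the multiplicity of $S$ along
$D_\al$. $\blacksquare$

\section{Commuting Hamiltonians and their eigenfunctions}

We now pass to the second expansion (\ref{dual}). Let $\mathcal M$ be the field
of meromorphic functions of $y$. On
$\mathcal K=\mathcal M[[\eps]][[z_0,\dots,z_\ell]]$ the product (\ref{star})
reads
\begin{equation}\label{zprod}
\big(z^bg(y)\big)\star\big(z^{b'}g'(y)\big)
=z^{b+b'}\,g(y+\hbar\bar b')\,g'(y)\,.
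\end{equation}
We call $\bar b$ the {\em weight} of the term $z^bg$, and $|b|=\sum b_i$ its
{\em degree}. Both are additive under products. Terms of weight zero commute
with each other.

The factor $\e(\rho\cdot x)$ cancels in (\ref{H}), so
$H_\mu=\tilde O_0^{\star-1}\star\tilde O_\mu$. Its coefficients in $\eps$ are
holomorphic near $z=0$ for general $y$. Taylor expansion makes $H_\mu$ an
element of $\mathcal K$, with degree zero term
$$
E_\mu(y)=\chi_\mu(y+\eta\rho)/\chi_0(y+\eta\rho)\,.
$$
For $\mu\ne0$ the function $\chi_\mu/\chi_0$ is nonconstant and $W$-invariant.
The directions in which its derivative vanishes identically form a proper
$W$-stable subspace of $\h$, which must be zero. Hence
\begin{equation}\label{nonres}
\be\cdot\p_yE_\mu\not\equiv0\qquad\hbox{for}\quad\mu\ne0\,,\quad
0\ne\be\in Q\,.
\end{equation}

\begin{predl}\label{starcomm}
For all $\tau,\sigma$ in the upper half-plane and all real $\eta$,
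$$
H_\mu\star H_\nu=H_\nu\star H_\mu\,.
$$
\end{predl}
\Prf Let $\mu\ne0$ and $C=H_\mu\star H_\nu-H_\nu\star H_\mu$. Suppose that
$C\ne0$ for some parameters. Let $\eps^rf$ be the first term of $C$ which is
not identically zero as a function of $x,y,\tau,\sigma,\eta$. By Propositions
\ref{lead} and \ref{poisson},
\begin{equation}\label{comm}
\{h_\mu,f\}=0
\end{equation}
for generic parameters. By continuity this holds for all parameters. Fix
$\sigma,\eta$ so that $f\not\equiv0$ as a function of $x,y,\tau$. Then $f$ is a
nonzero series in $z$, and (\ref{comm}) holds for these series.

We bring $H_\mu$ to a normal form. Let $B=\sum_{|b|=j}z^bg_b$ with $j\ge1$ and
$g_b\in\mathcal M[[\eps]]$. The operator $\eps^{-1}{\rm ad}\,B$ is a derivation
of $\mathcal K$ which raises the degree by $j$. So its exponential is an
automorphism of $\mathcal K$. This automorphism does not change the terms of
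degree less than $j$. To the degree $j$ part of an element with degree zero
term $E_\mu$ it adds
$$
\eps^{-1}[B,E_\mu]=-\sum_{|b|=j}z^bg_b\,
\frac{E_\mu(y+\hbar\bar b)-E_\mu(y)}{\eps}\,.
$$
For $\bar b\ne0$ the fraction is invertible in $\mathcal M[[\eps]]$ by
(\ref{nonres}). So all terms of degree $j$ and nonzero weight can be removed.

Do this for $j=1,2,\dots$ in turn. The product converges $z$-adically to a
$\mathbb C[[\eps]]$-linear automorphism $\mathsf U$ such that
$\mathsf UH_\mu$ has weight zero. Modulo $\eps$ it gives an automorphism
$\mathsf u$ of the Poisson algebra $\mathcal M[[z]]$.

The commutator $\mathsf UC=[\mathsf UH_\mu,\mathsf UH_\nu]$ has no terms of
weight zero. Hence neither has its leading coefficient $\mathsf uf\ne0$. Let
$z^bg(y)$ be a nonzero term of $\mathsf uf$ of least degree. Then $\bar b\ne0$.
By (\ref{comm}) we have $\{\mathsf uh_\mu,\mathsf uf\}=0$. The coefficient of
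$z^b$ in this bracket is $2\pi\imath\,(\bar b\cdot\p_yE_\mu)\,g$, and it is
nonzero by (\ref{nonres}). This is a contradiction. $\blacksquare$

\medskip
\noindent\underline{\emph{Proof of the Theorem:}}\ Write
$$
[\hat H_\mu,\hat H_\nu]=\sum_j\om^j\sum_nC_{j,n}(x,\eta,\hbar)\,T^n\,.
$$
The exponents $j\ge0$ are rational with a common denominator, and for each $j$
the inner sum is finite. Each $C_{j,n}$ is a polynomial in finitely many
functions $\Delta(x+\hbar n'+\eta n'')$ and $1/\Delta(x+\hbar n')$. So it is
meromorphic in $(x,\eta,\hbar)$, and it is holomorphic near $\hbar=0$ when
$\Delta(x)\ne0$.

Replace $T^n$ by $\e(n\cdot y)$ and expand in $\hbar$. Composition of operators
then becomes the product (\ref{star}), and $\hat O_\mu$ becomes the
$\om$-expansion of $O_\mu$. For $\Delta(x)\ne0$ we have
$O_0=\Delta(x)+O(\om)\ne0$ at small $\om$. So the coefficients in $\eps$ of
$H_\mu$ can be expanded in $\om$. By uniqueness of the inverse, $\hat H_\mu$
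becomes this expansion.

Proposition \ref{starcomm} now shows that for real $\eta$ the Taylor series in
$\hbar$ of every $C_{j,n}$ is zero. By analytic continuation $C_{j,n}=0$ for
all $\eta$ and $\hbar$. $\blacksquare$

\medskip
{\bf Eigenfunctions.} Now let $\eta$ and $\hbar\ne0$ be complex numbers. The
formal series (\ref{dual}) and the product (\ref{zprod}) on $\mathcal M[[z]]$
still make sense. They describe the action of $\hat O_\mu$ on expressions
$\e(x\cdot y/\hbar)\,\Psi$ with $\Psi\in\mathcal M[[z]]$, where $y$ is a
spectral parameter.

\begin{predl}
Fix $\sigma$ and $\eta$. For all but countably many $\hbar$ there are unique
series
$$
\Psi=1+\sum_{\bar b\ne0}z^b\,\psi_b(y)\,,\qquad
\mathcal E_\nu=E_\nu(y)+\sum_{j\ge1}p^j\,E_{\nu,j}(y)\,,
$$
with meromorphic coefficients, such that $\psi=\e(x\cdot y/\hbar)\,\Psi$
satisfies
\begin{equation}\label{eig}
\hat O_\nu\,\psi=\mathcal E_\nu\,\hat O_0\,\psi\qquad\hbox{for all }
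\nu\in P/Q\,.
\end{equation}
\end{predl}
\Prf Each coefficient in $z$ of $[H_\mu,H_\nu]$ is meromorphic in
$(y,\eta,\hbar)$. For general $y$ and real $\eta$ it is holomorphic near
$\hbar=0$, and its Taylor series vanishes by Proposition \ref{starcomm}. So the
$H_\nu$ commute in $\mathcal M[[z]]$ for all $\eta$ and $\hbar$. The system
(\ref{eig}) is equivalent to $H_\nu\star\Psi=\Psi\star\mathcal E_\nu$.

Fix $\mu\ne0$. By (\ref{nonres}), for all but countably many $\hbar$ we have
$E_\mu(y+\hbar\be)\not\equiv E_\mu(y)$ for every nonzero $\be\in Q$. Consider
the coefficient of $z^b$ in the equation with $\nu=\mu$. If $\bar b\ne0$, it
expresses $(E_\mu(y+\hbar\bar b)-E_\mu(y))\,\psi_b$ through terms of lower
degree. If $\bar b=0$, it determines a coefficient of $\mathcal E_\mu$. So this
equation has a unique solution.

For any $\nu$, the element $\Psi^{\star-1}\star H_\nu\star\Psi$ commutes with
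$\mathcal E_\mu$. Hence so does the sum of its terms of nonzero weight. A term
of least degree in that sum would commute with $E_\mu$, which is impossible.
So the element has weight zero, and we take it as $\mathcal E_\nu$.
$\blacksquare$

\medskip
We do not prove convergence of these series. Nor do we prove the further
conjecture of \cite{KS} that expresses the eigenfunctions through instanton
partition functions.

\begin{rem}\label{fay}
{\rm By (\ref{dual}) and (\ref{zprod}), the coefficient of $z_i$,
$1\le i\le\ell$, in $[H_\mu,H_\nu]$ vanishes for all $\mu,\nu$ exactly when
three points $(\chi_\mu(Y-s\al_i))_\mu$ of projective space are collinear. Here
$Y=y+\eta\rho$ and $s=0,\eta,\hbar$. In type $A$ this is a linear relation
between the three functions
$$
\zeta\mapsto\vth(\zeta+Y_i-s\,|\,\sigma)\,\vth(\zeta+Y_{i+1}+s\,|\,\sigma)\,,
$$
which is the Fay identity for the Kronecker function with modulus $\sigma$.}
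\end{rem}

\begin{rem}\label{rmat}
{\rm The Theorem has an immediate $R$-matrix valued consequence. Take the
$\mathbb Z_M\times\mathbb Z_M$ Baxter-Belavin $R$-matrix in the normalization
of \cite{LOZ}, and put
$\bar R_{ij}=R_{ij}^{\eta/M}(x_{ij})/(M\phi(\eta,x_{ij}))$. It satisfies the
quantum Yang-Baxter equation and $\bar R_{ij}\bar R_{ji}=1$. Therefore the
operators
$$
\mathcal T_i=\bar R_{i,i-1}\cdots\bar R_{i1}\;T_i\;
\bar R_{iN}\cdots\bar R_{i,i+1}
$$
commute; this is the compatibility of the quantum Knizhnik-Zamolodchikov
equations \cite{FR}. They shift scalar functions in the same way as the $T_i$.
So the substitution $T_i\to\mathcal T_i$ in (\ref{KS}) gives commuting double
elliptic Hamiltonians with coefficients in ${\rm Mat}(M,\mathbb C)^{\otimes N}$.}
\end{rem}

\end{document}
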